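# HOMOGENEOUS FAMILIES AND CLOPEN SETS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Kojman and Shelah proved that a countable set carries $2^{2^{\aleph_0}}$ non-isomorphic homogeneous families, and that every infinite set carries a bi-universal one. We derive both theorems from one short construction: pass to the clopen subsets of the power set, close under symmetric difference and finite changes, and repeat $\omega$ times. The same argument gives $2^{2^\kappa}$ isomorphism types over a set of any infinite cardinality $\kappa$.

## §0 Introduction

A family $\mathcal F$ of subsets of $A$ is *homogeneous* when every finite partial automorphism of the two-sorted structure $\langle A,\mathcal F,\in\rangle$ extends to an automorphism. The countable random bipartite graph provides an example. It is harder to find examples in which $\mathcal F$ is larger than $A$, since there are then more partial automorphisms to extend than there are points.

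Goldstern, Grossberg and Kojman [GGK] constructed a homogeneous family of size $2^{\aleph_0}$ over $\omega$. Kojman and Shelah [KS] showed that there are $2^{2^{\aleph_0}}$ isomorphism types of homogeneous families over $\omega$, and that every infinite set carries a bi-universal homogeneous family. Their count rests on a lemma about prescribed traces. They prove it with a direct limit of inverse limits of free group actions, following each set along each word of the group. They also point out that the count can be deduced from the general theory in [Sh, VIII, §1]. We know of no later simplification.

The proof below needs no inverse limits and no analysis of words. If a family is closed under symmetric difference, then any two of its members can be exchanged by a piecewise translation of $\mathcal P(A)$ *which preserves the family*. On the clopen subsets of $\mathcal P(A)$ this map acts as a permutation. We can therefore write down the next family in advance, and find all the required automorphisms without enlarging it.

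Several ingredients are borrowed. Replacing a set by its collection of clopen neighbourhoods is a form of Hausdorff's construction of independent families [H]. The closest earlier argument is [KS, §3], where Hausdorff's construction is iterated, with automorphisms carried along, to obtain the bi-universal family. There each stage is a full power set, so nothing of an initial family is remembered. Iterations along which automorphisms extend are also familiar from Katětov functors [KM]. Exchanging two small clopen neighbourhoods is a folklore device for zero-dimensional homogeneous spaces, and the passage from many families to many isomorphism types is that of [GGK] and [KS]. Our contribution is the use of linear spans and piecewise translations in Lemma 2.4, and the diagonal argument in Lemma 4.2.

Section 1 contains the definitions and Section 2 the construction. The two main theorems, 3.1 and 4.1, follow at once. The remainder of Section 4 is not needed for them. It recovers the finer results of [KS] on traces, free groups and incompatible families. No result from the papers cited is used in the proofs.

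**NOTATION.** We write $X+Y$ for symmetric difference, $g[X]$ for the image of $X$ under $g$, and $\mathrm{Fin}(A)$ for the family of finite subsets of $A$. A permutation is *finitary* if it moves finitely many points.

## §1 First notions

A *family over $A$* is a set $\mathcal F\subseteq\mathcal P(A)$. An *isomorphism* of families is a bijection of the underlying sets which carries one family onto the other. The automorphisms of $\mathcal F$ form the group $\mathrm{Aut}(\mathcal F)\le\mathrm{Sym}(A)$. The terminology of the next two definitions comes from [KS].

**1.1 Definition:** A *demand* on $\mathcal F$ is a pair $(h,f)$ of finite partial injections, $h$ on $A$ and $f$ on $\mathcal F$, such that
$$a\in X\iff h(a)\in f(X)\qquad(a\in\operatorname{dom}h,\ X\in\operatorname{dom}f).$$
An automorphism $g$ *satisfies* the demand if $g\supseteq h$ and $g[X]=f(X)$ for all $X\in\operatorname{dom}f$. A subgroup of $\mathrm{Aut}(\mathcal F)$ *acts homogeneously* if each demand is satisfied by one of its elements. The family is *homogeneous* if $\mathrm{Aut}(\mathcal F)$ acts homogeneously.

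**1.2 Definition:** An embedding $\Phi:\langle A,\mathcal F,\in\rangle\to\langle A',\mathcal F',\in\rangle$ of two-sorted structures is a *bi-embedding* if for each $g\in\mathrm{Aut}(\mathcal F)$ there is $g'\in\mathrm{Aut}(\mathcal F')$ with $\Phi g=g'\Phi$, both on points and on sets. A member of a class of families is *bi-universal* if all members of the class bi-embed in it.

We give $\mathcal P(A)$ the product topology of $2^A$. A set $U\subseteq\mathcal P(A)$ is clopen exactly when, for some finite $E\subseteq A$, membership of $Z$ in $U$ depends only on $Z\cap E$. If $A$ is infinite, there are $|A|$ clopen sets and no isolated points.

## §2 Clopen sets and homogeneity

In this section $A$ is an infinite set. We describe one extension step and then iterate it.

**2.1 Definition:** Let $A^+$ be the set of clopen subsets of $\mathcal P(A)$. Identify $a\in A$ with the clopen set $\{Z:a\in Z\}$, so that $A\subseteq A^+$. For $X\subseteq A$ put
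$$X^+=\{U\in A^+:X\in U\}.$$
Thus $X^+\cap A=X$. For a family $\mathcal F$ over $A$ put
$$\mathcal F^+=\{X_1^++\dots+X_k^++s\ :\ k\ge0,\ X_i\in\mathcal F,\ s\in\mathrm{Fin}(A^+)\}.$$
This is a family over $A^+$, and it is closed under $+$.

**2.2 Fact:** *$X^+\in\mathcal F^+$ if and only if $X\in\mathcal F$.*

*Proof:* Suppose $X\notin\mathcal F$ and $X_1,\dots,X_k\in\mathcal F$. Infinitely many clopen sets contain $X$ and omit every $X_i$. Hence $X^+$ differs from $X_1^++\dots+X_k^+$ at infinitely many points, and $X^+\notin\mathcal F^+$. The other direction holds by definition. ∎

A homeomorphism $T$ of $\mathcal P(A)$ induces a permutation $T^+$ of $A^+$, namely $T^+(U)=T[U]$. For $g\in\mathrm{Sym}(A)$, let $g^+$ be the permutation induced by the homeomorphism $Z\mapsto g[Z]$. It extends $g$, since it sends $\{Z:a\in Z\}$ to $\{Z:g(a)\in Z\}$.

**2.3 Fact:** *$T^+[X^+]=T(X)^+$ for all $X\subseteq A$. If $T$ maps $\mathcal F$ onto itself, then $T^+\in\mathrm{Aut}(\mathcal F^+)$.*

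*Proof:* The first statement says that $X\in U\iff T(X)\in T[U]$. The second follows because permutations preserve sums and finiteness. ∎

**2.4 Lemma:** *Suppose that $\mathcal F$ is closed under $+$ and that $(h,f)$ is a demand on $\mathcal F$. Then there is $g\in\mathrm{Aut}(\mathcal F^+)$ such that $g\supseteq h$ and $g[X^+]=f(X)^+$ for all $X\in\operatorname{dom}f$.*

*Proof:* We deal with $f$ first. Let $S=\operatorname{dom}f\cup\operatorname{ran}f$, and choose a finite $E\subseteq A$ on which the members of $S$ have distinct traces. For distinct $X,Y\in S$ define
$$T_{XY}(Z)=\begin{cases}Z+X+Y&\text{if $Z$ agrees on $E$ with $X$ or with $Y$,}\\ Z&\text{otherwise.}\end{cases}$$
This is a continuous involution of $\mathcal P(A)$. It preserves $\mathcal F$, exchanges $X$ and $Y$, and fixes the other members of $S$. Now $f$ extends to a permutation of $S$, which is a product of transpositions. So some homeomorphism $T$ of $\mathcal P(A)$ extends $f$ and maps $\mathcal F$ onto itself. By 2.3, $T^+\in\mathrm{Aut}(\mathcal F^+)$ and $T^+[X^+]=f(X)^+$ for $X\in\operatorname{dom}f$.

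Now we deal with $h$. For $a\in\operatorname{dom}h$ and $X\in\operatorname{dom}f$,
$$T^+(a)\in f(X)^+\iff a\in X\iff h(a)\in f(X)^+.$$
So $T^+(a)$ and $h(a)$ lie in the same cell of the partition of $A^+$ generated by the sets $f(X)^+$. Working in each cell separately, extend the finite injection $T^+(a)\mapsto h(a)$ to a finitary permutation $\rho$ of $A^+$ which preserves every cell. Since $\mathcal F^+$ is closed under finite changes, $\rho\in\mathrm{Aut}(\mathcal F^+)$. Take $g=\rho T^+$. ∎

We now iterate. Put
$$A_0=A,\qquad A_{n+1}=A_n^+,\qquad A^*=\bigcup_nA_n,$$
so that $|A^*|=|A|$. Define $e_n:\mathcal P(A_n)\to\mathcal P(A^*)$ by
$$e_n(X)=X\cup X^+\cup X^{++}\cup\cdots,$$
where the operations are taken over $A_n,A_{n+1},\dots$ in turn. Then $e_n(X)\cap A_n=X$ and $e_n(X)=e_{n+1}(X^+)$. These sets and maps depend only on $A$. Given a family $\mathcal F$ over $A$, put
$$\mathcal F_0=\mathcal F,\qquad\mathcal F_{n+1}=\mathcal F_n^+,\qquad\mathcal F^*=\bigcup_ne_n[\mathcal F_n].$$
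The last union is increasing.

**2.5 Theorem:** *For every family $\mathcal F$ over $A$:*

1. *Each $g\in\mathrm{Aut}(\mathcal F_n)$ extends to some $g^*\in\mathrm{Aut}(\mathcal F^*)$ with $g^*[e_n(X)]=e_n(g[X])$ for all $X\subseteq A_n$.*
2. *$\mathcal F^*$ is homogeneous.*
3. *$\mathcal F=\{X\subseteq A:e_0(X)\in\mathcal F^*\}$.*

*Proof:* (1) Let $g^*=g\cup g^+\cup g^{++}\cup\cdots$. By 2.3 this permutation of $A^*$ obeys the stated formula and maps $e_m[\mathcal F_m]$ onto itself for every $m\ge n$.

(2) Given a demand on $\mathcal F^*$, choose $n\ge1$ such that its points lie in $A_n$ and its sets lie in $e_n[\mathcal F_n]$. Intersecting the sets with $A_n$ gives a demand $(h,f)$ on $\mathcal F_n$. As $\mathcal F_n$ is closed under $+$, Lemma 2.4 supplies $g\in\mathrm{Aut}(\mathcal F_{n+1})$ for this demand. Then $g^*\supseteq h$, and for $X\in\operatorname{dom}f$,
$$g^*[e_n(X)]=e_{n+1}(g[X^+])=e_{n+1}(f(X)^+)=e_n(f(X)).$$
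So $g^*$ satisfies the given demand.

(3) Applying 2.2 $n$ times shows that $e_0(X)\in e_n[\mathcal F_n]\iff X\in\mathcal F$. ∎

## §3 A bi-universal family

Bi-universality ([KS, Theorem 3.8]) comes from applying the construction to the full power set.

**3.1 Theorem:** *Every infinite set $D$ carries a homogeneous family $\mathcal H$ and has a subset $A$ of cardinality $|D|$ such that $\{W\cap A:W\in\mathcal H\}=\mathcal P(A)$ and every permutation of $A$ extends to an automorphism of $\mathcal H$. Each injection $j:D\to A$ gives a bi-embedding into $\mathcal H$ of every family over $D$. In particular, $\mathcal H$ is bi-universal among the homogeneous families over $D$.*

*Proof:* Since $|A^*|=|A|$ for every infinite $A$, we may assume $D=A^*$. Let $\mathcal H=\mathcal F^*$ for $\mathcal F=\mathcal P(A)$. The first sentence follows from 2.5.

Given $j$ and a family $\mathcal G$ over $D$, put $\Phi(x)=j(x)$ for points and $\Phi(X)=e_0(j[X])$ for sets. This is an embedding, because $\Phi(X)\cap A=j[X]$. If $g\in\mathrm{Aut}(\mathcal G)$, extend $jgj^{-1}$ by the identity to $\sigma\in\mathrm{Sym}(A)$. By 2.5(1), $\Phi g=\sigma^*\Phi$ on points and on sets. ∎

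## §4 Counting homogeneous families

The case $\kappa=\aleph_0$ of the next theorem is [KS, Corollary 4.2].

**4.1 Theorem:** *A set of infinite cardinality $\kappa$ carries exactly $2^{2^\kappa}$ homogeneous families up to isomorphism.*

*Proof:* Let $|A|=\kappa$. By 2.5, $\mathcal F\mapsto\mathcal F^*$ maps the $2^{2^\kappa}$ families over $A$ injectively to homogeneous families over $A^*$. An isomorphism class of families over $A^*$ has at most $|\mathrm{Sym}(A^*)|=2^\kappa$ members. So $2^{2^\kappa}$ classes occur, and this is the total number of families over $A^*$. ∎

This completes the proof of the main theorems. We next obtain the trace lemma, [KS, Lemma 4.1]. The trace of $\mathcal F^*$ on $A$ is closed under $+$, so it may be larger than $\mathcal F$. We use instead a set which has one point chosen at each stage.

**4.2 Lemma:** *Let $B\subseteq D$ be countable sets with $B$ and $D\setminus B$ infinite. Every family over $B$ which includes $\mathrm{Fin}(B)$ equals $\{W\cap B:W\in\mathcal H\}$ for some homogeneous family $\mathcal H$ over $D$.*

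*Proof:* Take $A=\omega$, and write $A^*$ as an increasing union of finite sets $E_k\subseteq A_k$. The map $X\mapsto X^+$ is continuous, since $\{X:U\in X^+\}=U$. Hence $e_0$ is continuous, and
$$b_k=\{Z\subseteq A_k\ :\ k\in Z\text{ and $Z$ agrees with $e_0(Z\cap\omega)$ on $E_k$}\}$$
is clopen in $\mathcal P(A_k)$. That is, $b_k$ is a point of $A_{k+1}$. For $W\subseteq A^*$ let $t(W)=\{k:b_k\in W\}$.

If $W\in\operatorname{ran}e_n$ and $k\ge n$, then $W\cap A_{k+1}=(W\cap A_k)^+$, and therefore
$$b_k\in W\iff k\in W\text{ and $W$ agrees with $e_0(W\cap\omega)$ on $E_k$}.$$
This has two consequences:

(a) $t(e_0(X))=X$ for every $X\subseteq\omega$.

(b) If $W\in\operatorname{ran}e_n\setminus\operatorname{ran}e_0$, then $t(W)$ is finite, because the agreement fails for all large $k$.

Let $\mathrm{Fin}(\omega)\subseteq\mathcal F\subseteq\mathcal P(\omega)$. By (a), (b) and 2.5(3), $\{t(W):W\in\mathcal F^*\}=\mathcal F$. Also by (a), the points $b_k$ are distinct and lie outside the infinite set $e_0(\emptyset)$. So some bijection from $A^*$ onto $D$ carries $\{b_k:k<\omega\}$ onto $B$. The images of the families $\mathcal F^*$ under it are as required. ∎

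The groups which act homogeneously can be taken to be free, as in [KS].

**4.3 Corollary:** *$\mathrm{Sym}(\omega)$ has $2^{2^{\aleph_0}}$ pairwise non-conjugate subgroups, each of which is free of rank $2^{\aleph_0}$ and acts homogeneously on some family.*

*Proof:* Let $C_n$ be the free group on the set ${}^n2$, let $C$ be the disjoint union of the $C_n$, and let $A=\omega\mathbin{\dot\cup}C$. For $\eta\in{}^\omega2$, let $\sigma_\eta\in\mathrm{Sym}(A)$ fix $\omega$ pointwise and act on $C_n$ as left multiplication by $\eta{\restriction}n$. A nontrivial reduced word in the $\sigma_\eta$ moves every point of $C_n$ for all large $n$.

Regard any $\mathcal F\subseteq\mathcal P(\omega)$ as a family over $A$. Then $\sigma_\eta\in\mathrm{Aut}(\mathcal F)$. By induction on $n$, each member of $\mathcal F_n$ meets $C$ in a finite set. In the proof of 2.4, $T$ changes sets only inside $\bigcup S$, so $T^+$ fixes every point of $C\setminus\bigcup S$. As $\rho$ is finitary, each demand on $\mathcal F^*$ is satisfied by an automorphism which moves only finitely many points of $C$.

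List the demands on $\mathcal F^*$ as $\langle d_\eta:\eta\in{}^\omega2\rangle$, allowing repetitions. Choose such an automorphism $\tau_\eta$ for the demand $d_\eta\circ(\sigma_\eta^*)^{-1}$. Then $g_\eta=\tau_\eta\sigma_\eta^*$ satisfies $d_\eta$. A word in the $g_\eta$ agrees with the same word in the $\sigma_\eta$ at all but finitely many points of $C$. So the $g_\eta$ freely generate a group $G_{\mathcal F}$ which acts homogeneously on $\mathcal F^*$.

Finally, $\mathcal F^*$ is an orbit of $G_{\mathcal F}$ on $\mathcal P(A^*)$. By 2.5(3), at most $2^{\aleph_0}$ families $\mathcal F$ can therefore give the same group. Each group has at most $2^{\aleph_0}$ conjugates, so $2^{2^{\aleph_0}}$ conjugacy classes occur in $\mathrm{Sym}(A^*)$. ∎

Two families over the same set are *incompatible* if a member of one is the complement of a member of the other. The last result of [KS] is obtained by using fewer clopen sets.

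**4.4 Lemma:** *A countably infinite set carries $2^{2^{\aleph_0}}$ pairwise incompatible homogeneous families.*

*Proof:* Write $\bar Z=A\setminus Z$, and call a family *proper* if it contains no complementary pair. Modify 2.1 by letting $A^+$ consist of those clopen sets which contain exactly one of $Z,\bar Z$ for every $Z$. We still have $A\subseteq A^+$, and now $(\bar X)^+=A^+\setminus X^+$. After iterating, $e_0(\bar X)=A^*\setminus e_0(X)$. Fact 2.3 holds for homeomorphisms which commute with complementation, and these include the ones induced by permutations of $A$.

If $\mathcal F$ is proper, so is $\mathcal F^+$. Indeed, let $X_1,\dots,X_k\in\mathcal F$. There are arbitrarily large finite sets $E$ on which no two of the $X_i$ have complementary traces. A member of $A^+$ which depends only on $E$ amounts to a choice from each of the $2^{|E|-1}$ complementary pairs in $\mathcal P(E)$. Omitting all the $X_i$ prescribes at most $k$ of these choices. So infinitely many points of $A^+$ lie outside $X_1^++\dots+X_k^+$. Hence $A^+\notin\mathcal F^+$, and $\mathcal F^+$, being closed under $+$, is proper.

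Lemma 2.4 remains true for proper $\mathcal F$. In its proof, choose $E$ to separate the members of $S$ together with their complements. Let $T_{XY}$ add $X+Y$ to those $Z$ which agree on $E$ with one of $X,Y,\bar X,\bar Y$. This involution commutes with complementation and still acts on $S$ as the transposition of $X$ and $Y$. The rest of that proof is unchanged.

The proofs of 2.5(1) and 2.5(2) now show that $\mathcal F^*$ is homogeneous for every proper $\mathcal F$. There are $2^{2^{\aleph_0}}$ families over $\omega$ which contain exactly one set from each complementary pair. If $\mathcal F\ne\mathcal G$ are two of them, there is $X\in\mathcal F$ with $\bar X\in\mathcal G$. Then $e_0(X)\in\mathcal F^*$, and its complement belongs to $\mathcal G^*$. ∎
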